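\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\V}{\mathrm{V}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\Pl}{Pl}

\begin{document}

\title{Two-ended highly-arc-transitive digraphs\\ of prime valency: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A short elementary proof is given of the classification, due to M\"oller, Poto\v{c}nik and Seifter, of two-ended highly-arc-transitive digraphs with prime out-valency. Property Z is obtained by counting directed walks, and the isomorphism is then read off from a colouring of the vertices. Their theorem on descendant sets follows from the same argument.
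\end{abstract}

\section*{Introduction}

A digraph is highly-arc-transitive if any two directed walks of the same length are equivalent under its automorphism group. The study of such digraphs goes back to Cameron, Praeger and Wormald \cite{CPW}. M\"oller, Poto\v{c}nik and Seifter \cite[Corollary~16]{MPS} classified the two-ended ones of prime out-valency $p$: they are the iterated partial line graphs $\Pl^r(\Delta_p)$, defined in the next section. These digraphs were constructed by McKay and Praeger \cite[Remark~3.4]{CPW} and are infinite relatives of the graphs of Praeger and Xu \cite{PX}.

The proof in \cite{MPS}, which is the only earlier one we know of, has three stages. First, Property Z is derived from a structure theorem for groups acting on two-ended graphs \cite{MS}. (DeVos, Mohar and \v{S}\'amal \cite[Proposition~4.1]{DMS} derive it from Dunwoody's theorem on cuts.) Next, a normal subgroup argument shows that the alternets are complete bipartite. The last stage is an induction. One determines how two alternets can meet, passes to the digraph of alternets, checks that the hypotheses are inherited, and recovers the original digraph using results of Poto\v{c}nik and Verret \cite{PV}.

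In this paper we prove the classification (Theorem~\ref{TClass}) without the structure theorem and without the induction. The number of vertices reached from a given vertex in exactly $k$ steps divides $p^k$. As soon as it falls below $p^k$ it therefore stops growing, and the sets reached are then the fibres required for Property Z (Lemma~\ref{LLevels}). The sets reached one step earlier split each fibre into $p$ classes (Lemma~\ref{LOrbits}). We regard these classes as colours, and the isomorphism sends a vertex to the word of colours seen along a directed walk starting there. The only result about ends that we quote is that two-ended vertex-transitive graphs are locally finite, and it serves only to exclude infinite in-valency.

Several ingredients come from earlier work. The linear growth proved in Lemma~\ref{LGrowth} is well known, see Imrich and Seifter \cite{IS}. Counting in the layers of a descendant set is a familiar tool, see Amato \cite{A}, and the effect of two consecutive layers having equal size is noted by Amato and Evans \cite[proof of Corollary~2.5]{AE}. Lemma~\ref{LOrbits} adapts the normal subgroup argument of \cite[Theorem~4]{MPS}, together with a finiteness argument like those in \cite[Lemma~4.2]{DMS} and \cite[Section~3]{MPS}. The final step is similar in spirit to the characterization of Baseline networks in \cite{BFJ}.

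The proof occupies Sections 1 and 2. In Section 3 we deduce the theorem on descendant sets \cite[Theorem~19]{MPS}, which originally had a separate proof based on \cite{M} and \cite{GM}.

\section*{Notation and terminology}

The arcs of a digraph $\Gamma$ are ordered pairs of elements of its vertex set $\V\Gamma$. Connectedness, distance and ends refer to the underlying undirected graph. Thus two rays (one-way infinite paths) lie in the same {\em end} if no finite set of vertices separates their tails, and $\Gamma$ is {\em two-ended} if it is connected and has exactly two ends.

A {\em $k$-arc} is a directed walk $v_0,\ldots,v_k$, with repeated vertices allowed. We write $G=\Aut(\Gamma)$, and call $\Gamma$ {\em highly-arc-transitive} if $G$ is transitive on $k$-arcs for every $k\geq 0$. For $A\subseteq\V\Gamma$, let $\out(A)$ and $\inn(A)$ be the sets of all out-neighbours and all in-neighbours of vertices in $A$. Exponents denote iteration, so that $\out^k(v)$ is the set of last vertices of $k$-arcs starting at $v$, and $\out^0(v)=\{v\}$.

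A connected digraph has {\em Property Z} if its vertex set has a partition into non-empty sets $\Gamma_i$, $i\in\ZZ$, such that every arc goes from some $\Gamma_i$ to $\Gamma_{i+1}$. These sets are the {\em fibres}. By connectedness they are unique up to a shift of the index.

The digraph $\Delta_p$ has vertex set $\ZZ\times\ZZ_p$, with an arc from $(i,a)$ to $(i+1,b)$ for all $i,a,b$. The vertices of $\Pl^r(\Delta_p)$ are the $r$-arcs of $\Delta_p$, and each $(r+1)$-arc of $\Delta_p$ gives an arc from its initial $r$-arc to its final $r$-arc. If we write $(i;a_0,\ldots,a_r)$ for the $r$-arc $(i,a_0),\ldots,(i+r,a_r)$, then
\begin{equation}\label{EWords}
\out(i;a_0,\ldots,a_r)=\{(i+1;a_1,\ldots,a_r,b)\mid b\in\ZZ_p\}.
\end{equation}
Let $W_i$ be the set of the $p^{r+1}$ vertices with first entry $i$. By (\ref{EWords}) we have $\out^{r+1}(x)=W_{i+r+1}$ for every $x\in W_i$.

\section{Counting and Property Z}

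Let $\Gamma$ be highly-arc-transitive, with finite positive out-valency $p$ and in-valency $q$. The number $d_k=|\out^k(v)|$ depends only on $k$, and so does the number $c_k$ of $k$-arcs from $v$ to a given vertex of $\out^k(v)$. Counting the $k$-arcs that start at $v$, and those that end at $v$, gives
\begin{equation}\label{ECount}
c_kd_k=p^k\qquad\mbox{and}\qquad c_k\,|\inn^k(v)|=q^k.
\end{equation}
We use the assumption of two ends only to obtain the following condition.
\begin{description}
\item[(H)] $\Gamma$ is an infinite connected highly-arc-transitive digraph, its in- and out-valencies both equal a prime $p$, and $d_k<p^k$ for some $k$.
\end{description}

\begin{lemma}\label{LGrowth}
A two-ended highly-arc-transitive digraph $\Gamma$ of prime out-valency $p$ satisfies {\rm (H)}.
\end{lemma}

\begin{proof}
A connected vertex-transitive graph with exactly two ends is locally finite \cite[Theorem~7]{DJM}. Fix a vertex $v$ and a finite set $S$ that separates the two ends. By K\"onig's lemma each end contains a geodesic ray starting at $v$. Let $R$ be the union of these two rays. Every image of $S$ under $G$ separates the two ends, and so meets $R$. These images cover $\V\Gamma$, so every vertex is within distance $s$ of $R$, where $s$ is the diameter of $S$ in $\Gamma$. Hence the ball of radius $k$ about $v$ is covered by $2(k+s)+1$ balls of radius $s$, and has $O(k)$ vertices.

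In particular $d_k<p^k$ for large $k$. Moreover, by (\ref{ECount}) both $(q/p)^k=|\inn^k(v)|/d_k$ and its reciprocal are $O(k)$, so $q=p$.
\end{proof}

\begin{lemma}\label{LLevels}
Assume {\rm (H)}, and let $n\geq1$ be least such that $d_{n+1}<p^{n+1}$. Then $\Gamma$ has Property Z, each fibre $\Gamma_i$ has $p^n$ vertices, and
$$\out(\Gamma_i)=\Gamma_{i+1},\qquad \out^n(v)=\Gamma_{i+n}\quad\mbox{for all }v\in\Gamma_i.$$
\end{lemma}

\begin{proof}
By (\ref{ECount}), $d_{n+1}$ is a proper divisor of $p^{n+1}$, so $d_{n+1}\leq p^n=d_n$. For every arc $(v,w)$ the inclusion $\out^n(w)\subseteq\out^{n+1}(v)$ is therefore an equality. Choose a two-way infinite directed walk $(x_i)_{i\in\ZZ}$ and define
$$\Gamma_i=\out^n(x_{i-n}).$$
Then $|\Gamma_i|=p^n$ and $\out(\Gamma_i)=\out^{n+1}(x_{i-n})=\Gamma_{i+1}$. If $v\in\Gamma_i$, then $\out^n(v)$ is a subset of $\Gamma_{i+n}$ of size $p^n$, and so equals $\Gamma_{i+n}$.

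It remains to show that these sets partition $\V\Gamma$. The $p^{n+1}$ arcs starting in $\Gamma_i$ all end in $\Gamma_{i+1}$, and only $p^{n+1}$ arcs end there. So $\inn(\Gamma_{i+1})=\Gamma_i$. The union of the $\Gamma_i$ is thus closed under adjacency, and equals $\V\Gamma$. If $v\in\Gamma_i\cap\Gamma_j$, then $\Gamma_{i+n}=\out^n(v)=\Gamma_{j+n}$, and applying $\out$ and $\inn$ repeatedly gives $\Gamma_{i+t}=\Gamma_{j+t}$ for all $t\in\ZZ$. As $\Gamma$ is infinite, $i=j$.
\end{proof}

\section{Two-ended digraphs with prime out-valency}

We keep the notation of Lemma~\ref{LLevels}. By uniqueness of the fibres, each automorphism shifts their indices by a constant, and by vertex-transitivity every shift occurs. Let $N$ be the group of automorphisms with shift $0$. Then $N$ is transitive on each fibre and, for every $k$, on the $p^{n+k}$ different $k$-arcs that start in $\Gamma_0$.

\begin{lemma}\label{LOrbits}
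Assume {\rm (H)}. If $u$ and $v$ lie in the same fibre and $k\geq0$, then $\out^k(u)$ and $\out^k(v)$ are equal or disjoint.
\end{lemma}

\begin{proof}
We may assume that the fibre is $\Gamma_0$. For $j\geq0$ let $K_j$ be the kernel of the action of $N$ on the finite set $\Gamma_0\cup\cdots\cup\Gamma_j$.

The group $K_j$ moves some vertex of $\Gamma_{j+1}$. Otherwise, by conjugation, any element of $N$ fixing $j+1$ consecutive fibres pointwise would fix the next one pointwise. Then $K_j$ would fix every $k$-arc starting in $\Gamma_0$, giving $p^{n+k}\leq|N:K_j|<\infty$ for all $k$, which is absurd.

As $K_j$ is normal in $N$, its orbits on $\Gamma_{j+1}$ therefore have a common size greater than $1$. For $w\in\Gamma_j$ the set $\out(w)$ is a union of these orbits and has prime size, so it is a single orbit. Since $K_j\leq K_0$ for all $j$, induction on $k$ shows that $\out^k(v)$ is an orbit of $K_0$. The same holds for $\out^k(u)$, and orbits are equal or disjoint.
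\end{proof}

The next Theorem is \cite[Corollary~16]{MPS}, without the restriction $m>2$ made there.

\begin{theorem}\label{TClass}
Let $\Gamma$ be a two-ended highly-arc-transitive digraph of prime out-valency $p$, or any digraph satisfying {\rm (H)}. Then $\Gamma$ has Property Z, its fibres have size $m=p^{r+1}$ for some $r\geq0$, and $\Gamma\cong\Pl^r(\Delta_p)$. Conversely, each $\Pl^r(\Delta_p)$ is two-ended and highly-arc-transitive.
\end{theorem}

\begin{proof}
By Lemma~\ref{LGrowth}, (H) holds, so Lemma~\ref{LLevels} applies. Put $r=n-1$. The sets $\out^r(u)$ with $u\in\Gamma_{i-r}$ have size $p^r$ and cover $\Gamma_i$. By Lemma~\ref{LOrbits} they split $\Gamma_i$ into $p$ classes. In each fibre, colour these classes with the $p$ elements of $\ZZ_p$, in any order.

For a vertex $v\in\Gamma_i$ and $0\leq j\leq r$, the set $\out^j(v)$ has a single colour $a_j(v)$, because it lies in $\out^r(u)$ for any $u\in\inn^{r-j}(v)$. Define
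$$\theta(v)=(i;a_0(v),\ldots,a_r(v)).$$
Let $w$ run through $\out(v)$. For $j<r$ we have $\out^j(w)\subseteq\out^{j+1}(v)$, so $a_j(w)=a_{j+1}(v)$. The sets $\out^r(w)$ cover the whole fibre $\out^{n}(v)$, so $a_r(w)$ takes all $p$ values. By (\ref{EWords}) this says that
\begin{equation}\label{EOut}
\theta(\out(v))=\out(\theta(v)).
\end{equation}
Applying (\ref{EOut}) $n$ times gives $\theta(\Gamma_{i+n})=W_{i+n}$ for every $i$. Both sets have $p^n$ elements, so $\theta$ is a bijection onto the vertex set of $\Pl^r(\Delta_p)$. By (\ref{EOut}) it is an isomorphism.

For the converse, the $k$-arcs of $\Pl^r(\Delta_p)$ correspond to the $(k+r)$-arcs of $\Delta_p$. These are permuted transitively by the automorphisms $(i,a)\mapsto(i+t,a+b_i)$, where $t\in\ZZ$ and $b_i\in\ZZ_p$. Since $\out^{r+1}(x)$ is always a whole set $W_j$, the digraph is connected, as are the subdigraphs spanned by $\bigcup_{j>i}W_j$ and $\bigcup_{j<i}W_j$ for each $i$. The $W_j$ are finite, so there are exactly two ends.
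\end{proof}

An {\em alternet} is the subdigraph formed by a class of the smallest equivalence relation on arcs under which arcs with the same initial vertex, or the same terminal vertex, are equivalent. The description of the alternets in \cite[Corollary~14]{MPS} is now a consequence of the classification.

\begin{corollary}
In a two-ended highly-arc-transitive digraph of prime out-valency $p$, every alternet is a complete bipartite digraph $\vec K_{p,p}$.
\end{corollary}

\begin{proof}
By (\ref{EWords}), an alternet of $\Pl^r(\Delta_p)$ consists of the arcs from $(i;a,a_1,\ldots,a_r)$ to $(i+1;a_1,\ldots,a_r,b)$, where $a$ and $b$ range over $\ZZ_p$ and the other entries are fixed.
\end{proof}

\noindent
{\bf Remark.} We have not used the criterion \cite[Theorem~4]{MPS}, but for comparison with Lemma~\ref{LOrbits} we record it with a condensed form of its proof. Let $\Gamma$ be connected and vertex-transitive with Property Z, and let $G_v$ be quasi-primitive on $\inn(v)$ and on $\out(v)$ (transitive, with each normal subgroup acting trivially or transitively). The criterion says that if some automorphism $g\neq1$ fixes a fibre pointwise, then $\Gamma$ is highly-arc-transitive.

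Indeed, there are two adjacent fibres of which $g$ fixes exactly one pointwise. After reversing all arcs if necessary, $g$ fixes some $\Gamma_i$ pointwise and moves an out-neighbour of some $v\in\Gamma_i$. Redefining $g$ to be the identity on the earlier fibres gives an element of the pointwise stabilizer $U$ of $\bigcup_{j\leq i}\Gamma_j$. As $U$ is normal in $G_v$, it is transitive on $\out(v)$. It also fixes every $k$-arc ending at $v$, so transitivity on $k$-arcs implies transitivity on $(k+1)$-arcs.

\section{Descendant sets}

The {\em descendant set} of a vertex $v$ is $\bigcup_{k\geq0}\out^k(v)$. The two alternatives in \cite[Theorem~19]{MPS} correspond to whether or not (H) holds.

\begin{theorem}
Let $\Gamma$ be an infinite connected highly-arc-transitive digraph whose in- and out-valencies equal the same prime $p$. If $\Gamma$ is not two-ended, then every descendant set spans a rooted tree of out-valency $p$.
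\end{theorem}

\begin{proof}
By Theorem~\ref{TClass}, (H) fails, so $d_k=p^k$ and $c_k=1$ for all $k$. The sets $\out^k(v)$ are then orbits of the stabilizer $G_v$ of different sizes, and hence are pairwise disjoint. Thus every descendant of $v$ is reached from $v$ by exactly one directed walk, and the descendant set spans a tree rooted at $v$.
\end{proof}

\end{document}
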